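# One test function classifies the generalized Riemann derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ash, Catoiu and Chin determined when one generalized Riemann derivative implies another at a point, and when two are equivalent. We give a short, self-contained proof of both results. We divide one difference by the other using a geometric series and apply the quotient to $t^m/\log t$. The pole at $t=1$ forces the quotient to be a finite sum, and the decay at $t=0$ compares the orders. For each derivative, this gives one explicit measurable function that is a counterexample to every false implication from it.

## 1. The classification

A *generalized Riemann difference of order* $m\ge1$ is a finite sum, with real coefficients $A_i$ and distinct real $a_i$, of the form

$$
\Delta_A f(x,h)=\sum_i A_i f(x+a_ih),\qquad\text{where}\quad \sum_i A_ia_i^{\,j}=m!\,\delta_{jm}\quad(0\le j\le m).
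$$

A function $f:\mathbb R\to\mathbb R$ is *$A$-differentiable at $x$* if $\Delta_Af(x,h)/h^m$ has a finite limit as $h\to0$. We say that $A$ *implies* $B$ if every function that is $A$-differentiable at a point is $B$-differentiable there. They are *equivalent* if each implies the other.

The even and odd parts of $\Delta_A$ are

$$
\Delta_A^{\pm}f(x,h)=\tfrac12\bigl(\Delta_Af(x,h)\pm\Delta_Af(x,-h)\bigr).
$$

A *dilate* of a difference is obtained by replacing $h$ with $rh$, where $r\ne0$. Identities between differences are meant to hold for all $f,x,h$.

In (5) below we define an explicit Borel function $F_A$ that depends only on $A$. Throughout, $A$ has order $m$ and $B$ has order $n$.

**Theorem 1.** *The following are equivalent.*

* (a) *$A$ implies $B$.*
* (b) *$F_A$ is $B$-differentiable at $0$.*
* (c) *$m=n$, and for each sign $\sigma\in\{+,-\}$, the difference $\Delta_B^\sigma$ is a finite linear combination of dilates of $\Delta_A^\sigma$.*

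**Theorem 2.** *Let $\epsilon$ be the sign of $(-1)^n$ and $\epsilon'$ the opposite sign. Then $A$ and $B$ are equivalent if and only if $m=n$ and there are nonzero real numbers $c,r,s$ with*

$$
\Delta_Bf(x,h)=s^{-n}\bigl(\Delta_A^{\epsilon}f(x,sh)+c\,\Delta_A^{\epsilon'}f(x,rh)\bigr).\tag{1}
$$

### Previous work

These derivatives were studied in this generality by Ash [1]. Ash, Catoiu and Csörnyei [2] found those equivalent to the ordinary first derivative. The full classification is due to Ash, Catoiu and Chin [3]. Our Theorem 2 is their Theorem 2, and (a)⇔(c) is their Theorem 3. They also showed that the counterexamples can be taken measurable. Their group-algebra argument is the only earlier proof of the full classification that I know.

Recently Fejzić [4] simplified the counterexamples for the special case treated in [2]. He uses characters of finitely generated groups, obtained from zeros of Laurent polynomials. That paper does not treat a general pair $A,B$.

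### What is new

The proof of necessity is new, and so is condition (b). In [3] the counterexample depends on both $A$ and $B$. Here one function, given by a formula, serves for all $B$ of all orders. The two proofs compare as follows.

| Step | In [3] | Here |
|---|---|---|
| Obtaining the finite combination of dilates | Infinitely many cosets of a countable group, linear independence modulo an ideal, and a functional obtained by extending a basis | The pole of $t^m/\log t$ |
| Excluding $n>m$ | A separate counterexample supported on a subfield | The decay of the same function |
| Measurability | A second construction over a countable field | Automatic |
| Passing to equivalence | A cited theorem on units of group algebras | Comparing least and greatest nodes |

I keep from [3] the even–odd splitting, the algebraic view of dilations, the easy implication (c)⇒(a), and the observation that excludes $n<m$. Inversion by a geometric series is classical. Comparing extreme nodes is the standard degree argument for Laurent polynomials, and it also appears in [3, Example 3(iii)]. The proofs below use no result from the references.

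## 2. Dividing by a difference

For a function $g$ on $(0,\infty)$ and $r>0$, put $D_rg(t)=g(rt)$. By a *series* we mean a formal sum

$$
U=\sum_{r>0}u_rD_r\qquad(u_r\in\mathbb R)
$$

that has only finitely many nodes below any given bound. Here a *node* is an $r$ with $u_r\ne0$. The series is *finite* if it has finitely many nodes in all.

Under the rule $D_rD_s=D_{rs}$, series form a commutative ring with identity $1=D_1$. They act on functions that vanish for large $t$ by $Ug(t)=\sum_r u_rg(rt)$. The result again vanishes for large $t$, and $(UV)g=U(Vg)$. These statements involve only finite sums: nonzero series $U,V$ have least nodes, so only finitely many pairs of their nodes have product below a given bound. Finite series act in the same way on all functions on $(0,\infty)$.

Every nonzero finite series $P$ is invertible. Factor out its term of least node to write $P=cD_a(1-N)$, where all nodes of $N$ are at least some $q>1$. The nodes of $N^k$ are then at least $q^k$, so

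$$
P^{-1}=c^{-1}D_{1/a}\,(1+N+N^2+\cdots)\tag{2}
$$

is a series, and it is inverse to $P$.

Now put

$$
w(t)=\frac{t^m}{\log t}\quad(0<t<1),\qquad w(t)=0\quad(t\ge1).
$$

Note that $w(t)=o(t^m)$ as $t\downarrow0$.

**Lemma.** *If $U$ is a nonzero series and $Uw(h)=O(h^n)$ as $h\downarrow0$, then $U$ is finite and $n\le m$.*

*Proof.* We have

$$
Uw(h)=h^m\sum_{r<1/h}\frac{u_r\,r^m}{\log h+\log r}.\tag{3}
$$

Let $r$ be a node. As $h\uparrow1/r$, the term indexed by $r$ blows up, while the finitely many other terms stay bounded. But $Uw$ is bounded on some interval $(0,\delta]$. Hence every node is less than $1/\delta$, and $U$ is finite.

For small $h$, formula (3) now reads $Uw(h)=h^mR(\log h)$, where

$$
R(z)=\sum_r\frac{u_r\,r^m}{z+\log r}.
$$

This rational function is nonzero, because it has a pole at $-\log r$ for each node $r$. If $n>m$, then $R(z)=O(e^{z})$ as $z\to-\infty$. This is impossible for a nonzero rational function. ∎

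## 3. Proofs of the theorems

### The test function

Given $f$ and $x$, define for $t>0$

$$
f_+(t)=\frac{f(x+t)+f(x-t)}2-f(x),\qquad f_-(t)=\frac{f(x+t)-f(x-t)}2 .
$$

Attach to $A$ the finite series

$$
P_+=\sum_{a_i\ne0}A_iD_{|a_i|},\qquad P_-=\sum_{a_i\ne0}\operatorname{sgn}(a_i)\,A_iD_{|a_i|},
$$

and attach $Q_+,Q_-$ to $B$ in the same way. Since the coefficients of each difference sum to zero,

$$
\Delta_A^\sigma f(x,h)=P_\sigma f_\sigma(h),\qquad \Delta_B^\sigma f(x,h)=Q_\sigma f_\sigma(h)\qquad(h>0).\tag{4}
$$

Define $F=F_A$ by $F(0)=0$ and $F(\pm t)=F_+(t)\pm F_-(t)$ for $t>0$, where

$$
F_\sigma(t)=\begin{cases}P_\sigma^{-1}w(t)&\text{if }P_\sigma\ne0,\\[2pt] e^{1/t}&\text{if }P_\sigma=0.\end{cases}\tag{5}
$$

This agrees with the notation $f_\pm$ for $f=F$ and $x=0$. The function $F$ is Borel, because $P_\sigma^{-1}w$ is locally a finite linear combination of dilates of $w$.

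### Proof of Theorem 1

**(a)⇒(b).** By (4) and parity, $|\Delta_A^\sigma F(0,h)|$ equals $|w(|h|)|$ or $0$ for $h\neq0$. In either case it is $o(|h|^m)$. So $F$ is $A$-differentiable at $0$, and (a) applies.

**(b)⇒(c).** By (b), $\Delta_BF(0,h)=O(|h|^n)$. By (4), it follows that $Q_\sigma F_\sigma(h)=O(h^n)$ as $h\downarrow0$, for both signs $\sigma$. We claim that

$$
Q_\sigma=U_\sigma P_\sigma\quad\text{for some finite series }U_\sigma.\tag{6}
$$

* If $P_\sigma\neq0$, put $U_\sigma=Q_\sigma P_\sigma^{-1}$. Then $U_\sigma w(h)=Q_\sigma F_\sigma(h)=O(h^n)$, so $U_\sigma$ is finite by the Lemma.
* If $P_\sigma=0$, then $Q_\sigma=0$, and we put $U_\sigma=0$. Indeed, if $Q_\sigma$ had a least node $b$, then $Q_\sigma F_\sigma(h)$ would be asymptotic to a nonzero multiple of $e^{1/(bh)}$.

Since $\Delta_B\ne0$, at least one $U_\sigma$ is nonzero. For that sign the Lemma also gives $n\le m$.

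Write $U_\sigma=\sum_r u_{\sigma,r}D_r$ and apply (6) to $f_\sigma$. By (4),

$$
\Delta_B^\sigma f(x,h)=\sum_r u_{\sigma,r}\,\Delta_A^\sigma f(x,rh)
$$

for $h>0$. By parity this holds for $h<0$ too, and both sides vanish at $h=0$.

Finally take $f(t)=t^n$ and $x=0$. If $n<m$, the right side vanishes for both signs, whereas $\Delta_Bf(0,h)=n!\,h^n$. Hence $n=m$.

**(c)⇒(a).** Each $\Delta_A^\sigma$ is a combination of two dilates of $\Delta_A$. So (c) gives a finite sum $\Delta_Bf(x,h)=\sum_jc_j\Delta_Af(x,r_jh)$ with all $r_j\ne0$. If $\Delta_Af(x,h)/h^n\to L$, then $\Delta_Bf(x,h)/h^n\to L\sum_jc_jr_j^n$. ∎

### Proof of Theorem 2

Suppose $A$ and $B$ are equivalent. Then $m=n$. Applying (6) in both directions gives $Q_\sigma=U_\sigma P_\sigma$ and $P_\sigma=V_\sigma Q_\sigma$, with $U_\sigma$ and $V_\sigma$ finite.

If $P_\sigma\ne0$, then $V_\sigma U_\sigma=1$, because $P_\sigma$ is invertible. The least node of a product of nonzero finite series is the product of their least nodes, and likewise for the greatest node. Since $1$ has only one node, so does $U_\sigma$. Thus

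$$
Q_\sigma=c_\sigma D_{r_\sigma}P_\sigma\qquad\text{with }c_\sigma\ne0,\ r_\sigma>0 .
$$

If $P_\sigma=0$, then $Q_\sigma=0$, and the same formula holds with $c_\sigma=r_\sigma=1$. By (4) and parity,

$$
\Delta_B^\sigma f(x,h)=c_\sigma\,\Delta_A^\sigma f(x,r_\sigma h)\qquad(\sigma=+,-).\tag{7}
$$

For $f(t)=t^n$ we have $\Delta_A^\epsilon f(0,h)=\Delta_B^\epsilon f(0,h)=n!\,h^n$, so $c_\epsilon=r_\epsilon^{-n}$. Adding the two identities (7) gives (1), with $s=r_\epsilon$, $r=r_{\epsilon'}$ and $c=s^nc_{\epsilon'}$.

Conversely, suppose that $m=n$ and (1) holds. Taking even and odd parts in $h$ shows that each $\Delta_B^\sigma$ is a nonzero multiple of a dilate of $\Delta_A^\sigma$. This relation is symmetric in $A$ and $B$, so Theorem 1 gives both implications. ∎

The proof applies hypothesis (a) only to the Borel function $F_A$. Both theorems therefore remain true if "implies" is defined using only measurable functions.

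## 4. An example

The following example is not needed for the proof, but it shows why $w$ must be unbounded. Take the first-order difference

$$
\Delta_Af(x,h)=\tfrac12\bigl(-3f(x)+4f(x+h)-f(x+2h)\bigr).
$$

Here $P_+=P_-=2(1-\tfrac14D_2)$. By (2) and (5), $F_A(t)=0$ for $t\le0$, and

$$
F_A(t)=t\sum_{k\ge0,\ 2^kt<1}\frac{2^{-k}}{\log(2^kt)}\qquad(t>0).
$$

This function is $A$-differentiable at $0$ and blows up at every point $2^{-k}$. So $A$ does not imply the ordinary derivative.

No counterexample to this implication can be bounded on all compact subsets of $\mathbb R\setminus\{0\}$. (Fejzić [5] proves related results under continuity at $0$.) To see this, suppose $f$ is bounded on those sets and is $A$-differentiable at $0$. After subtracting an affine function, we may assume that $f(0)=0$ and that the $A$-derivative is $0$. Then $g(h)=f(h)/h$ satisfies $g(h)-\frac12g(2h)\to0$.

Given $\eta>0$, choose $\delta>0$ so that $|g(h)-\frac12g(2h)|\le\eta$ for $0<|h|\le\delta$. Iterating until $\delta<2^k|h|\le2\delta$ gives

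$$
|g(h)|\le2\eta+2^{-k}\sup_{\delta\le|t|\le2\delta}|g(t)|.
$$

As $h\to0$ we have $k\to\infty$. Since $\eta$ is arbitrary, $f'(0)=0$.
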